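# Stringy products on orbifold K-theory over ℤ[1/N]

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Wang put a product on the complexified K-theory of a compact almost complex orbifold, and identified it with Chen–Ruan cohomology by a modified delocalized Chern character. We prove such a theorem over $\mathbb Z[1/N]$, where $N$ is the exponent of the isotropy groups, and show that this ring is optimal. The Hu–Wang product itself is defined over $\mathbb Z[1/N,\zeta_N]$. In general no rescaling of the Chern character removes $\zeta_N$, but for complex symplectic orbifolds an explicit rescaling does. We also prove the twisted version left open by Hu and Wang.

## 1. Introduction

Let $\mathfrak X$ be a compact orbifold, not necessarily effective, with a complex structure on $T=T\mathfrak X\oplus\mathbb R^k$ for some $k\ge 0$. The case $k=0$ is the almost complex case. For a subring $R\subset\mathbb C$, write $K^*(\mathfrak X;R)=K^*_{orb}(\mathfrak X)\otimes R$. A *product* is always associative, unital and graded commutative.

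On the inertia orbifold $I\mathfrak X$, a bundle $V$ splits into eigenbundles $V_\theta$, $0\le\theta<1$, on which the tautological automorphism acts by $e^{2\pi i\theta}$. Put
$$
\mathrm{ch}_{deloc}(V)=\sum_\theta e^{2\pi i\theta}\,\mathrm{ch}(V_\theta),\qquad \mathcal T=\prod_\theta t(T_\theta)^\theta ,
$$
where $t$ is the multiplicative class of $(e^x-1)/x$. This is the class $\mathcal T$ of [HW], normalized to have constant term 1.

### Previous results

The map $\mathrm{ch}_{deloc}:K^*(\mathfrak X;\mathbb C)\to H^*(I\mathfrak X;\mathbb C)$ is bijective for quotient orbifolds [AR, HW]. By Pardon [Pa], every compact orbifold is a quotient.

The main theorem of Hu and Wang [HW] says that, for effective almost complex $\mathfrak X$, there is a product on $K^*(\mathfrak X;\mathbb C)$ for which $\mathcal T\,\mathrm{ch}_{deloc}$ is a ring isomorphism onto $H^*_{CR}(\mathfrak X;\mathbb C)$. This property determines the product. Edidin, Jarvis and Kimura [EJK] had constructed an orbifold product on $K_0\otimes\mathbb C$ for algebraic quotient stacks. Du and Li [DL] treat presentable stably almost complex orbifolds, and [Pa] makes presentability automatic.

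To my knowledge, the existing results on the K-theory of $\mathfrak X$ itself all use complex coefficients. Integral and rational products are known on a different group, the K-theory of $I\mathfrak X$ [ARZ, JKK, EJK, FN]. In [HW, §5] a twisted theorem is proposed, without proof, for torsion twistings whose pullback to $I\mathfrak X$ is transgressive.

### New results

Let $N$ be the least common multiple of the orders of the elements of the isotropy groups. Put $\zeta_n=e^{2\pi i/n}$ and $\Lambda_n=\mathbb Z[1/n,\zeta_n]$.

On the part of $I\mathfrak X$ where the automorphism $g$ has order $n$, define
$$
\Omega=\sum_{a\in(\mathbb Z/n)^\times}\sigma_a(\omega_n)\,\psi_a^*,\qquad \omega_n=\prod_{p^k\| n}(\zeta_p+\zeta_{p^2}+\dots+\zeta_{p^k}).
$$
Here $\psi_a$ is the map $g\mapsto g^a$, and $\sigma_a(\zeta_n)=\zeta_n^a$. On the untwisted sector $\Omega$ is the identity.

**Theorem A.**

1. There is an explicit product $\circ$ on $K^*(\mathfrak X;\Lambda_N)$ for which $\mathcal T\,\mathrm{ch}_{deloc}$ is a ring homomorphism to $H^*_{CR}(\mathfrak X;\mathbb C)$. Its complexification is the Hu–Wang product.
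2. There is an explicit product $\star$ on $K^*(\mathfrak X;\mathbb Z[1/N])$ for which
$$\mathcal T\cdot\Omega\,\mathrm{ch}_{deloc}:K^*(\mathfrak X;\mathbb Z[1/N])\longrightarrow H^*_{CR}(\mathfrak X;\mathbb Q)$$
is a ring homomorphism. It becomes an isomorphism after tensoring with $\mathbb Q$.

Both rings, torsion included, are isomorphic to direct factors of the Adem–Ruan–Zhang ring of $I\mathfrak X$ with the same coefficients.

To state optimality, call $\phi=A\circ\mathrm{ch}_{deloc}$ a *modification* if $A$ is a parity-preserving $H^*(\mathfrak X;\mathbb C)$-linear automorphism of $H^*(I\mathfrak X;\mathbb C)$.

- It is *split* if $A$ preserves both the untwisted summand and the sum of the twisted summands.
- It is *diagonal* if $A$ is cup product with an invertible class, as in [HW].
- It *works over* $R$ if $\phi(K^*(\mathfrak X;R))$ is a unital subring of $H^*_{CR}(\mathfrak X;\mathbb C)$.

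The last condition is necessary for $\phi$ to be multiplicative for some product on $K^*(\mathfrak X;R)$.

**Theorem B.**

1. For every effective $\mathfrak X$, some split modification works over $R$ if and only if $1/N\in R$.
2. Let $m\ge3$, and let $\mathfrak X$ be the weighted projective space with weights $m$ (twice), $1$ (four times) and $m-1$ (four times). If any modification works over $R$, then $1/m\in R$.
3. If a diagonal modification for $\mathbb P(1,N)$ works over a field $F$, then $\zeta_N\in F$. The same holds, with $N=3$, for the Calabi–Yau orbifold $[(\mathbb C/\mathbb Z[\zeta_3])^3/\mu_3]$.

The obstruction in (3) disappears in the symplectic case.

**Theorem C.** Suppose $T$ carries a nondegenerate skew complex-bilinear form, as it does when $\mathfrak X$ is holomorphic symplectic. Let $x_{\theta,j}$ be the Chern roots of $T_\theta$, and let
$$
\mathcal M=\Bigg(\prod_{0<\theta<1}\prod_j\frac{\sinh(x_{\theta,j}/2)}{x_{\theta,j}/2}\cdot 2\sinh\Big(\pi i\theta+\frac{x_{\theta,j}}2\Big)\Bigg)^{1/2}
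$$
be the square root with constant term $i^{\mathrm{age}(g)}\det(1-g\,|\,T/T^g)^{1/2}$. Then $K^*(\mathfrak X;\mathbb Z[1/N])$ has a product $\diamond$ for which $\mathcal M\,\mathrm{ch}_{deloc}$ is a ring homomorphism to $H^*_{CR}(\mathfrak X;\mathbb C)$. It becomes an isomorphism after tensoring with $\mathbb C$.

For surfaces, $\diamond$ recovers the *rational* cohomology ring of the minimal resolution, which $H^*_{CR}(\mathfrak X;\mathbb Q)$ in general does not (Corollary 7).

**Theorem D.** Let $\alpha\in H^3(\mathfrak X;\mathbb Z)$ have inner local system $\mathcal L_\alpha$.

1. If $m\alpha=0$ with $m\geq 1$, then $K^*_{orb}(\mathfrak X,\alpha)\otimes\Lambda_{mN}$ has a product for which $\mathcal T$ times the twisted Chern character is a ring homomorphism to $H^*_{CR}(\mathfrak X;\mathcal L_\alpha)$. It becomes an isomorphism over $\mathbb C$. No transgressivity is needed.
2. If $\alpha$ has infinite order, then $K^*_{orb}(\mathfrak X,\alpha)\otimes\mathbb C$ and $H^*_{CR}(\mathfrak X;\mathcal L_\alpha)$ have different dimensions.

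**Sources of ideas.** Section 2 is a $\mathbb Z[1/N]$-version of constructions in [ARZ, JKK, EJK]. Additive decompositions like Proposition 3 are familiar [AR, To, TV]. Removing roots of unity from them by a normal basis is an idea from the algebraic K-theory of stacks (Toën; Sala, Schadeck and Vistoli), and $\omega_n$ is a variant of Leopoldt's generator. The factor $i^{\mathrm{age}}$ corresponds to the sign of Fantechi and Göttsche [FG].

## 2. A ring on the inertia orbifold

In Sections 2 and 3, $N$ may be replaced by any multiple, and $R$ is a subring of $\mathbb C$ containing $1/N$.

### 2.1 Setup

By [Pa, Corollary 1.3], $\mathfrak X=[P/G]$ with $G$ a unitary group and $P$ a compact $G$-manifold with finite stabilizers. Thus $K^*_{orb}(\mathfrak X)=K^*_G(P)$. Put
$$I^jP=\{(p,g_1,\dots,g_j):g_i\in G_p\},\qquad I^j\mathfrak X=[I^jP/G].$$
The maps $e_1,e_2,\mu:I^2P\to IP$ send $(p,g,h)$ to $(p,g)$, $(p,h)$ and $(p,gh)$. They are equivariant immersions with complex normal bundles. Two maps to $IP$ that differ by conjugation by a smooth equivariant family of stabilizer elements induce the same pullback.

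We use the standard Gysin maps $f_!$ of equivariant K-theory, with Thom classes normalized so that a line bundle has Euler class $e_K(L)=L-1$. They are functorial, and satisfy the projection formula and the excess formula for clean fibre products. For the ordinary Chern character,
$$\mathrm{ch}(f_!b)=f_*\big(\mathrm{ch}(b)\,t(\nu_f)\big).\tag{1}$$

On a component of $I^2\mathfrak X$, the finite group $H=\langle g,h\rangle$ with its two generators is constant. There $T=\bigoplus_\rho\rho\otimes T_\rho$, where $\rho$ runs over the irreducible representations of $H$. Let $\mathrm{age}_\rho(g)$ be the sum of the numbers $\theta\in[0,1)$ over the eigenvalues $e^{2\pi i\theta}$ of $\rho(g)$. Put
$$
c_\rho=\mathrm{age}_\rho(g)+\mathrm{age}_\rho(h)-\mathrm{age}_\rho(gh),\qquad m_\rho=c_\rho-\dim\rho^{gh}+\dim\rho^{H}.
$$
By Riemann–Roch on the orbifold sphere, $m_\rho$ is a nonnegative integer and the Chen–Ruan obstruction bundle is $E=\bigoplus_\rho T_\rho^{\oplus m_\rho}$ [CR, JKK, He]. Since $\nu_\mu=T^{gh}/T^H$,
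$$E\oplus\nu_\mu\cong\bigoplus_\rho T_\rho^{\oplus c_\rho}.\tag{2}$$

The Chen–Ruan product on $H^*(I\mathfrak X)$ and the Adem–Ruan–Zhang product on $K^*_{orb}(I\mathfrak X)$ are
$$
\beta*\beta'=\mu_*\big(e_1^*\beta\cdot e_2^*\beta'\cdot e(E)\big),\qquad b\bullet b'=\mu_!\big(e_1^*b\cdot e_2^*b'\cdot e_K(E)\big).
$$

**Lemma 1** (cf. [ARZ, JKK, EJK]). The operation $\bullet$ is a $K^0_{orb}(\mathfrak X)$-bilinear product, and $b\mapsto\mathcal T\,\mathrm{ch}(b)$ is a ring homomorphism to $H^*_{CR}(\mathfrak X;\mathbb Q)$.

*Proof.* Bilinearity is the projection formula. The unit is the class 1 on the untwisted sector. Commutativity follows from the automorphism $(g,h)\mapsto(ghg^{-1},g)$ of $I^2P$.

By the excess formula, $(b\bullet b')\bullet b''$ is the pushforward from $I^3\mathfrak X$ of the three pullbacks times the Euler class of
$$E_{g,h}\oplus E_{gh,l}\oplus T^{gh}/(T^{g,h}+T^{gh,l}).$$
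Decompose $T$ under $\langle g,h,l\rangle$. The displayed bundle is a sum of the $T_\rho$, with multiplicities
$$\mathrm{age}_\rho(g)+\mathrm{age}_\rho(h)+\mathrm{age}_\rho(l)-\mathrm{age}_\rho(ghl)-\dim\rho^{ghl}+\dim\rho^{g,h,l}.$$
The other bracketing gives the same multiplicities, which proves associativity.

Finally, (2) gives $t(E\oplus\nu_\mu)\,\mu^*\mathcal T=e_1^*\mathcal T\cdot e_2^*\mathcal T$. Together with (1) and $\mathrm{ch}\,e_K(E)=e(E)t(E)$, this proves multiplicativity. ∎

### 2.2 An idempotent

On a compact $G$-space, a class in $K^0_G\otimes R$ that vanishes on every orbit is nilpotent. Indeed, it vanishes on each member of a finite cover by closed invariant sets; see [Se, §5].

The function
$$f(\gamma)=\det\Big(\tfrac1N(1+\gamma+\dots+\gamma^{N-1})\Big)$$
is a symmetric polynomial in the eigenvalues of $\gamma\in G$, so it lies in $\mathrm{Rep}(G)[1/N]$. On each stabilizer it is the characteristic function of the identity. Hence $f^2-f$ is nilpotent in $K^0(\mathfrak X;\mathbb Z[1/N])$.

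Idempotents lift uniquely modulo nilpotents. So there is a unique idempotent $\epsilon\in K^0(\mathfrak X;\mathbb Z[1/N])$ whose character on every stabilizer is the characteristic function of the identity.

For a compact $G$-manifold $Q$ over $P$, put
$$\bar K^*([Q/G];R)=\epsilon\,(K^*_G(Q)\otimes R).$$
We identify a bundle $V$ with $\epsilon V$. A class of rank zero in $\bar K^0$ vanishes on every orbit, so it is nilpotent. This gives three facts.

- **(a)** A class whose rank is invertible is invertible.
- **(b)** For a line bundle $L$ and $\theta\in\mathbb Z[1/N]$, the class $L^\theta=\sum_j\binom\theta j(L-1)^j$ is defined and obeys the laws of exponents.
- **(c)** If $1/2\in R$, a class of rank $c^2$ with $c\in R^\times$ has a unique square root of rank $c$.

By bilinearity, $\bar K^*(I\mathfrak X;R)$ is a direct factor of the ring $(K^*(I\mathfrak X;R),\bullet)$. Also $\mathrm{ch}(\epsilon)=1$, since it is an idempotent with constant term 1. So $\mathcal T\,\mathrm{ch}$ is a unital ring homomorphism on this factor.

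## 3. Proof of Theorem A

**Lemma 2.** The element $\sum_a\sigma_a(\omega_n)[a]$ is a unit of the group ring $\Lambda_n[(\mathbb Z/n)^\times]$.

*Proof.* By the Chinese remainder theorem we may assume $n=p^k$. The determinant of multiplication by the element is the product, over the characters $\chi$ of $(\mathbb Z/p^k)^\times$, of
$$\sum_{j=1}^kS_j,\qquad S_j=\sum_a\chi(a)\zeta_{p^j}^a .$$
Let $\chi$ have conductor $p^f$. If $j<f$, summing over cosets of $1+p^j\mathbb Z$ gives $S_j=0$. If $j>\max(f,1)$, the substitution $a\mapsto a+p^{j-1}$ gives $S_j=\zeta_pS_j$, so again $S_j=0$.

The one remaining term is $-p^{k-1}$ if $f=0$, and $p^{k-f}$ times a primitive Gauss sum otherwise. In both cases it divides a power of $p$ in the algebraic integers. So the determinant is a unit of $\Lambda_n$. ∎

For a compact invariant subset $Q\subset P$ we have
$$K_G^*(IQ)=\bigoplus_{[g]}K^*_{Z_G(g)}(Q^g),$$
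where the sum is over the finitely many conjugacy classes in $G$ with $g^N=1$. The central element $g$ acts trivially on $Q^g$, so each summand splits by the eigenvalues $\lambda$ of $g$. This splitting is natural, extends to pairs, and commutes with boundary maps.

Let $\xi_{[\lambda]}$ be the $\lambda$-component of the pullback to $IQ$ of a class $\xi$ on $Q$. Define
$$\Theta(\xi)=\epsilon\sum_\lambda\lambda\,\xi_{[\lambda]}.$$
Then $\mathrm{ch}\circ\Theta=\mathrm{ch}_{deloc}$.

**Proposition 3.** The map $\Theta:K^*(\mathfrak X;\Lambda_N)\to\bar K^*(I\mathfrak X;\Lambda_N)$ is bijective.

*Proof.* The manifold $P$ is a finite $G$-CW complex. Attaching $G/H\times D^j$ to a subcomplex $Q$ attaches $I(G/H)\times D^j$ to $IQ$. By the five lemma it suffices to treat an orbit $G/H$.

There the odd groups vanish, and
$$K^0_G(I(G/H))=\bigoplus_{[h]\subset H}\mathrm{Rep}(Z_H(h)).$$
The rank identifies the $\epsilon$-part, with $\Lambda_N$ coefficients, with the $\Lambda_N$-valued class functions on $H$. Under this identification $\Theta$ sends a representation to its character.

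Characters of $H$ take values in $\mathbb Z[\zeta_N]$, and $|H|$ is invertible in $\Lambda_N$ by Cauchy's theorem. By orthogonality, the irreducible characters form a $\Lambda_N$-basis of the class functions. ∎

*Proof of Theorem A.* Define
$$\xi\circ\eta=\Theta^{-1}(\Theta\xi\bullet\Theta\eta).$$
Part (1) follows from Proposition 3 and Section 2.

Suppose an automorphism $\sigma$ of the coefficient ring sends $\zeta_N$ to $\zeta_N^a$. The $\lambda$-eigenspace of $g$ is the $\lambda^a$-eigenspace of $g^a$, so
$$\sigma\,\Theta(\xi)=\psi_a^*\,\Theta(\sigma\xi).\tag{3}$$
Hence, for $\xi\in K^*(\mathfrak X;\mathbb Z[1/N])$, on the part of $I\mathfrak X$ where $g$ has order $n$,
$$\Psi(\xi):=\Omega\Theta(\xi)=\epsilon\sum_{\lambda^n=1}\mathrm{Tr}_{\mathbb Q(\zeta_n)/\mathbb Q}(\omega_n\lambda)\,\xi_{[\lambda]} .$$
The traces are integers. So this formula defines a map
$$\Psi:K^*(\mathfrak X;\mathbb Z[1/N])\to\bar K^*(I\mathfrak X;\mathbb Z[1/N]).$$
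By Lemma 2 and Proposition 3, $\Psi\otimes\Lambda_N$ is bijective. Since $\Lambda_N$ is free over $\mathbb Z[1/N]$, the map $\Psi$ is bijective.

Define $\xi\star\eta=\Psi^{-1}(\Psi\xi\bullet\Psi\eta)$. Then $\mathcal T\cdot\Omega\,\mathrm{ch}_{deloc}=\mathcal T\,\mathrm{ch}\circ\Psi$ is a ring homomorphism with rational values. It is bijective over $\mathbb C$, because $\mathrm{ch}_{deloc}$, $\Omega$ and cup product with $\mathcal T$ are. Hence it is bijective over $\mathbb Q$. ∎

The formulas also show that both products are bilinear over $K^0$ of the coarse space. For a manifold both are the tensor product.

## 4. Proof of Theorem B

Write $\mathcal H=H^*_{CR}(\mathfrak X;\mathbb C)$. Chen–Ruan multiplication by untwisted classes is the $H^*(\mathfrak X;\mathbb C)$-module structure of $\mathcal H$.

### Part (1)

Sufficiency is Theorem A(2). For necessity we may assume $\mathfrak X$ is connected. By effectiveness all twisted sectors have positive age, so the projection $\mathcal H\to\mathcal H^0=\mathbb C$ is a ring homomorphism.

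For split $\phi$ this projection sends $\phi(\xi)$ to $c\cdot\mathrm{rk}\,\xi$, with a constant $c\ne0$. Thus $cR$ is a ring, and $c^2\in cR$ gives $c\in R$.

Choose $\xi\in K^0(\mathfrak X;R)$ with $\phi(\xi)=1$. Then $\mathrm{ch}_{deloc}(\xi)$ is untwisted, with constant term $1/c$. So the character of $\xi$ on a stabilizer $G_p$ is $1/c$ at the identity and zero elsewhere. The multiplicity of the trivial representation is $1/(c|G_p|)$, and it lies in $R$. Hence every $|G_p|$ is invertible in $R$, and so is $N$.

### Part (2)

Put $p_j=1+L+\dots+L^{j-1}$, where $L=\mathcal O(1)$, and let $x=c_1(L)$. The Gysin sequence of $\mathfrak X=[S^{19}/S^1]$ gives
$$K^*(\mathfrak X;R)=R[L]\big/\big((L-1)^{10}\,p_m^2\,p_{m-1}^4\big).$$
We have $\mathcal H=\bigoplus\mathcal H_\zeta$ over $\zeta\in\mu_m\cup\mu_{m-1}$. As a $\mathbb C[x]$-module, $\mathcal H_\zeta=\mathbb C[x]/x^{d}$, where $d=10$ for $\zeta=1$, $d=2$ on $\mu_m\setminus1$, and $d=4$ on $\mu_{m-1}\setminus 1$. The delocalized Chern character is $f(L)\mapsto(f(\zeta e^x))_\zeta$.

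Consider the ideal $J=\ker x^8$ and the $\mathcal H$-module $Q=\ker x^2/(\ker x^2\cap x^2\mathcal H)$. Then
$$\mathcal H/J=\mathbb C[x]/x^2,\qquad Q\cong\bigoplus_{\zeta\in\mu_m\setminus1}\mathcal H_\zeta\cong\mathbb C[L]/p_m^2 .$$

We claim that $JQ=0$. The ideal $J$ is the sum of $x^2\mathcal H_1$, which kills $Q$, and the twisted sectors. A product $\mathcal H_\zeta*\mathcal H_{\zeta'}$ with $\zeta\neq1$ and $\zeta'\in\mu_m\setminus1$ can be nonzero in $Q$ only if $\zeta$ and $\zeta\zeta'$ also lie in $\mu_m\setminus1$. All three sectors then have age 4, so they live in degrees 8 and 10. The product has degree at least 16 and therefore vanishes.

Let $\mathcal K=\mathrm{ch}_{deloc}K^*(\mathfrak X;R)$, and suppose $A\mathcal K$ is a unital subring. Since $A$ commutes with $x$, it acts on $Q$, and it acts on $\mathcal H/J$ as multiplication by a unit $u$.

The image of $\mathcal K$ in $\mathcal H/J$ is $B=R[x]/x^2$, so $uB$ is a unital ring. From $u^2\in uB$ and $1\in uB$ we get $u\in B^\times$. Thus $A\mathcal K$ contains an element congruent to $x$ modulo $J$. It follows that the image of $A\mathcal K\cap\ker x^2$ in $Q$ is stable under $x$. Applying $A^{-1}$, so is the image of $\mathcal K\cap\ker x^2$.

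Now $\mathcal K\cap\ker x^2$ consists of the $R[L]$-multiples of the monic polynomial $q=(L-1)^8p_{m-1}^2$. Its image in $Q$ is $q\cdot R[L]/p_m^2$, and $q$ is invertible in $\mathbb C[L]/p_m^2$. Therefore $x\in R[L]/p_m^2$.

On $Q$ we have $L^m=e^{mx}=1+mx$, so $x=(L^m-1)/m$. As $m<2m-2=\deg p_m^2$, this forces $1/m\in R$.

### Part (3)

Let $\sigma\in\mathrm{Aut}(\mathbb C/F)$, with $\sigma\zeta_N=\zeta_N^a$. Since $\phi$ works over $F$, the map $\phi\sigma\phi^{-1}$ is a semilinear ring automorphism of $\mathcal H$. It preserves $\mathfrak m^2$, where $\mathfrak m$ is the nilradical. Since $\phi$ is diagonal, equation (3) shows that it carries the sector of $g$ onto the sector of $g^a$.

For $\mathbb P(1,N)$ with $N\ge2$, we have $\mathcal H=\mathbb C[y]/y^{N+1}$, where $y^j$ spans the sector of age $j/N$ for $0<j<N$. The sector of age $1/N$ is the only twisted sector not contained in $\mathfrak m^2$. So $a\equiv1 \pmod N$.

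For the Calabi–Yau example, $\mathfrak m$ lives in degrees at least 2. The class $1_g$ of a sector of age 1 is therefore not in $\mathfrak m^2$, whereas $1_{g^2}=1_g*1_g$ is. Again $a\equiv1$.

So $\zeta_N$ is fixed by $\mathrm{Aut}(\mathbb C/F)$, and hence lies in $F$. ∎

## 5. Proof of Theorem C

We define the product over $R=\mathbb Z[1/N,\zeta_{2N}]$ and show that it is Galois invariant. There are two difficulties. The map $g\mapsto g^a$ is not a homomorphism, and the square roots in $\mathcal M$ change sign under the Galois group.

### 5.1 A positivity lemma

For a self-dual representation $V$ of a finite group, put $\Delta(g)=\det(1-g\,|\,(1-g)V)$. This number is positive, and its Galois conjugates have the form $\Delta(g^a)$. So it is totally positive.

**Lemma 4.** Let $g_1,g_2,g_3$ generate a finite subgroup of $\mathrm{Sp}(V)$ with no nonzero fixed vector. Put $V_i=(1-g_i)V$. Suppose $g_1g_2g_3=1$ and $\sum\dim V_i=2\dim V$. Then the positive square root of $\Delta(g_1)\Delta(g_2)\Delta(g_3)$ is totally positive.

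*Proof.* A finite subgroup of $\mathrm{Sp}(V)$ lies in a maximal compact subgroup. So it preserves a quaternionic structure compatible with the symplectic form. All the maps below are quaternionic linear. All the subspaces are quaternionic, and hence symplectic. Write $\dagger$ for the symplectic adjoint.

Let $M=V_1\oplus V_2\oplus V_3$ be the external orthogonal sum, and let $s:M\to V$ be addition. Then $s^\dagger=(\pi_1,\pi_2,\pi_3)$, where $\pi_i$ is the orthogonal projection to $V_i$. As there are no fixed vectors, $s^\dagger$ is injective and $s$ is surjective.

Let $S\in\mathrm{End}(M)$ be block upper triangular, with
$$S_{ii}=(1-g_i)^{-1}|_{V_i},\qquad S_{il}=\pi_i|_{V_l}\quad(i<l).$$
Then $\det S=\prod\Delta(g_i)^{-1}$. The identity $(1-g)^{-1}+(1-g^{-1})^{-1}=1$ gives
$$S+S^\dagger=s^\dagger s.\tag{4}$$

Define $j:V\to M$ by
$$j(v)=\big((1-g_1)g_2g_3v,\ (1-g_2)g_3v,\ (1-g_3)v\big).$$
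Telescoping gives $sj=0$ and $Sj=s^\dagger$. In particular $j$ is injective, so $\mathrm{im}\,j=\ker s$ by the dimension hypothesis. Thus $S$ restricts to an isomorphism $C:\ker s\to\mathrm{im}\,s^\dagger$.

By (4), in the orthogonal decomposition $M=\ker s\oplus\mathrm{im}\,s^\dagger$,
$$S=\begin{pmatrix}0&-C^\dagger\\ C&*\end{pmatrix}.$$
Hence $\det S=(\det C)^2$, where $\det C$ is computed in symplectic bases.

Composing $C$ with a quaternionic isometry $\mathrm{im}\,s^\dagger\to\ker s$ gives an element of a quaternionic general linear group. Its complex determinant is positive. So $\det C>0$, and $\det C=\prod\Delta(g_i)^{-1/2}$.

The number $\det C$ is defined by linear algebra from the $g_i$ and the symplectic form alone. Apply any $\sigma\in\mathrm{Aut}(\mathbb C)$ to the matrices of the $g_i$ in a symplectic basis. The new triple satisfies the same hypotheses and yields the number $\sigma(\det C)$. This number is therefore positive. ∎

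### 5.2 The product

We work in $\bar K^0(-;R)$. For a bundle $W$ of rank $r$ and $\theta\in\frac1N\mathbb Z$, put
$$\delta^\theta(W)=e^{\pi i\theta r}(\det W)^\theta .$$
For $0<\theta<1$, put
$$
d_\theta(W)=\prod_L(e^{2\pi i\theta}L-1),\qquad f_\theta(W)=\delta^{-\theta}(W)\,d_\theta(W)=\prod_L\big(e^{\pi i\theta}L^{1-\theta}-e^{-\pi i\theta}L^{-\theta}\big).
$$
Here $L$ runs over the formal line summands of $W$, so $d_\theta(W)$ is a linear combination of exterior powers. These classes are units by (a). The formulas give
$$f_{1-\theta}(W^*)=f_\theta(W),\qquad e_K(W)=\delta^1(W)\,e_K(W^*).\tag{5}$$

For a bundle $U$ with an automorphism $g$ satisfying $g^N=1$, set
$$D_g(U)=\prod_{\theta\ne0}d_\theta(U_\theta),\qquad F_g(U)=\prod_{\theta\neq0}f_\theta(U_\theta).$$
If $\sigma\zeta_N=\zeta_N^a$, then
$$\sigma D_g(U)=D_{g^a}(U).\tag{6}$$

Now let $V$ be a symplectic bundle and $g$ a symplectic automorphism. Then $V_{1-\theta}\cong V_\theta^*$, and $V_{1/2}$ has even rank $2l$. Define
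$$u_g(V)=f_{1/2}(V_{1/2})^{1/2}\prod_{0<\theta<1/2}f_\theta(V_\theta),$$
taking the square root of rank $(2i)^l$. If $l>0$ then $N$ is even, so (c) applies. If $l=0$ this factor is 1. The class $u_g$ is multiplicative in $V$, and by (5),
$$
u_g(V)^2=F_g(V),\qquad u_g(U\oplus U^*)=F_g(U),\qquad \mathrm{rk}\,u_g(V)=i^{\mathrm{age}(g)}\Delta(g)^{1/2}.\tag{7}
$$

Let $u=u_g(T)\in\bar K^0(I\mathfrak X;R)$. A Chern root $x$ of $T_\theta$ contributes
$$e^{x/2}\Big(\frac{\sinh(x/2)}{x/2}\Big)^{2\theta}\,2\sinh(\pi i\theta+x/2)$$
to $(\mathcal T\,\mathrm{ch}\,u)^2$. Using the symmetry $(\theta,x)\leftrightarrow(1-\theta,-x)$ and comparing constant terms, we get $\mathcal T\,\mathrm{ch}\,u=\mathcal M$.

Transport $\bullet$ to $K^*(\mathfrak X;R)$ by the bijection $\xi\mapsto u\,\Theta(\xi)$, and call the result $\diamond$. Then $\mathcal M\,\mathrm{ch}_{deloc}$ is a ring homomorphism, bijective over $\mathbb C$. By the projection formula,
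$$
\Theta(\xi\diamond\eta)=\mu_!\big(e_1^*\Theta\xi\cdot e_2^*\Theta\eta\cdot w\big),\qquad w=e_K(E)\,\frac{u_g(T)\,u_h(T)}{u_{gh}(T)}.\tag{8}
$$

### 5.3 Galois invariance

Fix $\sigma\in\mathrm{Gal}(\mathbb Q(\zeta_{2N})/\mathbb Q)$, with $\sigma\zeta_N=\zeta_N^a$.

**Lemma 5.** There is an equivariant diffeomorphism $\tau(p,g,h)=(p,g',h')$ of $I^2P$, given by words in $g$ and $h$, with the following properties. The pair $(g',h')$ generates $H=\langle g,h\rangle$, and $g'h'=(gh)^a$. The elements $g'$ and $h'$ are conjugate to $g^a$ and $h^a$ by words in $g$ and $h$.

*Proof.* Let $\widehat F$ be the free profinite group on $\mathsf x,\mathsf y$. We use the following classical fact [Ih]. For every $\hat a\in\widehat{\mathbb Z}^\times$, some continuous automorphism $\varphi$ of $\widehat F$ sends each of $\mathsf x,\mathsf y,\mathsf{xy}$ to a conjugate of its $\hat a$-th power. It is given by an element of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ with cyclotomic character $\hat a$, acting on the fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$.

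Choose $\hat a\equiv a \pmod N$. After composing with an inner automorphism, we may assume $\varphi(\mathsf{xy})=(\mathsf{xy})^{\hat a}$.

A pair $(g,h)$ in $G_p$ is a continuous homomorphism $\widehat F\to G_p$. Let $\tau$ be precomposition with $\varphi$. The stabilizers have bounded order, so all these homomorphisms factor through one finite characteristic quotient of $\widehat F$. Hence $\tau$, $\tau^{-1}$ and the conjugating elements are given by fixed words. In particular they are smooth and equivariant. ∎

It follows that
$$\tau^*e_i^*=e_i^*\psi_a^*,\qquad \mu_!\tau^*=\psi_a^*\mu_! .\tag{9}$$

**Proposition 6.** We have $\sigma w=\tau^*w$.

*Proof.* Work on a component of $I^2\mathfrak X$, with group $H$. The class $w$ depends only on the bundles $T_\rho$ and on the $H$-conjugacy classes of $g$, $h$ and $gh$. By Lemma 5, $\tau^*w$ is obtained by replacing these three classes by their $a$-th powers. Denote this replacement by a prime. It does not change dimensions of fixed spaces.

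The symplectic form gives $T_{\rho^*}\cong T_\rho^*$. So $w$ is a product of factors indexed by the sets $\{\rho,\rho^*\}$, and we treat each factor separately. The trivial representation contributes 1. Let $\rho$ be nontrivial, and put $W=T_\rho$ and $r=\mathrm{rk}\,W$. For $y\in H$ we have
$$F_y(\rho\otimes W)=\delta^{-\mathrm{age}_\rho(y)}(W)\,D_y,\qquad\text{where } D_y=D_y(\rho\otimes W).$$

*Case 1: $\rho\not\cong\rho^*$.* By (5) and (7), the factor is
$$e_K(W^*)^{m_\rho+m_{\rho^*}}\;\delta^{\,m_\rho-c_\rho}(W)\;\frac{D_gD_h}{D_{gh}} .$$
Here $m_\rho-c_\rho=-\dim\rho^{gh}$. Also $m_\rho+m_{\rho^*}$ depends only on dimensions of fixed spaces, because
$$\mathrm{age}_\rho(y)+\mathrm{age}_{\rho^*}(y)=\dim\rho-\dim\rho^y .$$
So the first two terms are unchanged by the prime. Their exponents are integers, so they are also fixed by $\sigma$. Equation (6) handles the last term.

*Case 2: $\rho\cong\rho^*$.* A group of odd order has no nontrivial self-dual irreducible representation. So $N$ is even and $1/2\in R$. Now $\mathrm{age}_\rho(y)=\frac12(\dim\rho-\dim\rho^y)$, so the integers $m_\rho$ and $c_\rho$ are unchanged by the prime.

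The factor is $e_K(W)^{m_\rho}v$, where $v=u_gu_h/u_{gh}$ is evaluated on $\rho\otimes W$. By (7),
$$
v^2=\delta^{-c_\rho}(W)\frac{D_gD_h}{D_{gh}},\qquad \mathrm{rk}\,v=i^{\,rc_\rho}\,\frac{\big(\Delta(g)\Delta(h)\Delta(gh)\big)^{r/2}}{\Delta(gh)^r},
$$
with $\Delta$ computed in $\rho$. By (6), $(\sigma v)^2=(v')^2$. By (c), $\sigma v=v'$ as soon as their ranks agree. The ranks agree if $rc_\rho$ is even and the last fraction is totally positive, since they then have the same square and the same sign. There are three subcases.

- *$r$ is even.* Both conditions hold.
- *$r$ is odd and $m_\rho=0$.* The representation $\rho$ is symplectic, since otherwise $W$ would be symplectic of odd rank. So $c_\rho=\dim\rho^{gh}$ is even. The equation $m_\rho=0$ is exactly the dimension hypothesis of Lemma 4 for $(g,h,(gh)^{-1})$. That lemma gives total positivity.
- *$r$ is odd and $m_\rho>0$.* Since $W\cong W^*$, equation (5) gives $(1-\delta^1(W))\,e_K(W)=0$. The class $1-\delta^1(W)$ has rank 2, so it is a unit. Hence $e_K(W)=0$, and the factor and its primed version both vanish. ∎

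*End of the proof of Theorem C.* By (3), (8), (9) and Proposition 6,
$$
\begin{aligned}
\psi_a^*\Theta\big(\sigma(\xi\diamond\eta)\big)&=\mu_!\big(e_1^*\psi_a^*\Theta(\sigma\xi)\cdot e_2^*\psi_a^*\Theta(\sigma\eta)\cdot\sigma w\big)\\
&=\mu_!\tau^*\big(e_1^*\Theta(\sigma\xi)\cdot e_2^*\Theta(\sigma\eta)\cdot w\big)\\
&=\psi_a^*\Theta(\sigma\xi\diamond\sigma\eta).
\end{aligned}
$$
So the Galois group acts on $(K^*(\mathfrak X;R),\diamond)$ by ring automorphisms.

Every prime that ramifies in $\mathbb Q(\zeta_{2N})$ divides $N$, so $R$ is a Galois extension of $\mathbb Z[1/N]$. By Galois descent, the invariant subring is $K^*(\mathfrak X;\mathbb Z[1/N])$, torsion included. ∎

**Corollary 7.** Let $\mathfrak X$ be a compact connected effective holomorphic symplectic orbifold of complex dimension 2. Let $Y$ be the minimal resolution of its coarse space $X$. Then $(K^*(\mathfrak X;\mathbb Q),\diamond)\cong H^*(Y;\mathbb Q)$ as rings.

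*Proof.* The idempotent $\epsilon$ and the Chern character give a decomposition
$$K^*(\mathfrak X;\mathbb Q)\cong H^*(X;\mathbb Q)\oplus\bigoplus_p\mathrm{Rep}(G_p)_{\mathbb Q}/(\text{regular representation}),$$
where $p$ runs over the singular points. The first summand is a subring, and its positive-degree part kills the other summands. Summands at distinct points multiply to zero.

On a twisted sector $\mathcal M^2=-(2-\mathrm{tr}\,g)$. So characters $\chi,\chi'$ of the same group $G_p$ multiply to
$$-\frac1{|G_p|}\sum_g(2-\mathrm{tr}\,g)\,\chi(g)\,\chi'(g^{-1})\cdot[\mathrm{pt}].$$
By the McKay correspondence, in the basis of nontrivial irreducible characters this form is minus the Cartan matrix. That is the intersection matrix of the exceptional curves over $p$. Sending these characters to the classes of the curves gives the isomorphism. ∎

The corollary fails for $H^*_{CR}(\mathfrak X;\mathbb Q)$. For an abelian surface modulo a symplectic $\mu_3$ with nine fixed points, $H^2_{CR}$ contains a 9-dimensional isotropic subspace. The resolution is a K3 surface, whose intersection form has signature $(3,19)$.

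## 6. Proof of Theorem D

### Part (1)

Lift $\alpha$ to $H^2(\mathfrak X;\mu_m)$. The lift is represented by a central $\mu_m$-extension of a proper étale groupoid presenting $\mathfrak X$. This extension presents a compact non-effective orbifold $\mathfrak Y$, with stable tangent bundle pulled back from $\mathfrak X$. Its isotropy groups have exponent dividing $mN$.

The group $K^*_{orb}(\mathfrak Y)$ splits according to the weight of $\mu_m$. Its weight-one summand is the K-theory of twisted vector bundles, which is the model of $K^*_{orb}(\mathfrak X,\alpha)$ used in [HW, §5].

Give $K^*(\mathfrak Y;\Lambda_{mN})$ the product $\circ$ of Theorem A(1). For $z\in\mu_m$, let $s_z$ be the automorphism $\hat g\mapsto z\hat g$ of $I\mathfrak Y$. If $\xi$ has weight $j$, then $s_z^*\Theta\xi=z^j\Theta\xi$. So $\Theta$ identifies the weight summands with the eigenspaces of the maps $s_z^*$.

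Since $\mu_m$ acts trivially on $T$, the automorphism $(\hat g,\hat h)\mapsto(z\hat g,\hat h)$ of $I^2\mathfrak Y$ preserves $E$. Therefore
$$s_z^*(b\bullet b')=(s_z^*b)\bullet b'.$$
Each weight summand is thus an ideal. The ring is the direct product of these ideals, so each of them is a unital ring.

The fibre of $\mathcal L_\alpha$ at $g$ is the line of functions $f$ on the lifts $\hat g$ of $g$ that satisfy $f(z\hat g)=zf(\hat g)$. Its multiplication is $(ff')(\hat g\hat h)=f(\hat g)f'(\hat h)$. Hence $H^*(I\mathfrak X;\mathcal L_\alpha)$ is the weight-one eigenspace in $H^*(I\mathfrak Y;\mathbb C)$.

The twisted Chern character, for the flat structure given by our lift, is the weight-one part of $\mathrm{ch}_{deloc}$ on $\mathfrak Y$. It is therefore bijective over $\mathbb C$.

It remains to compare the two Chen–Ruan products. The map $\mu$ for $\mathfrak Y$ factors through the $m$-fold covering
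$$I^2\mathfrak Y\to I^2\mathfrak X\times_{I\mathfrak X}I\mathfrak Y,$$
whose deck transformations are $(\hat g,\hat h)\mapsto(z\hat g,z^{-1}\hat h)$. For weight-one classes, $e_1^*\beta\cdot e_2^*\beta'\cdot e(E)$ descends along this covering to the class whose pushforward defines the twisted Chen–Ruan product. So the product of $\mathfrak Y$ restricts to $m$ times the twisted Chen–Ruan product.

The required product is therefore $m^{-1}(\xi\circ\eta)$ on the weight-one summand.

### Part (2)

By Tu and Xu [TX], $K^*_{orb}(\mathfrak X,\alpha)\otimes\mathbb C$ is the cohomology of the $\mathcal L_\alpha$-valued forms on $I\mathfrak X$ with differential $\nabla+\kappa\wedge$. Here $\kappa$ is a closed 3-form representing a nonzero multiple of the image of $\alpha$ in $H^3(\mathfrak X;\mathbb C)$.

Filtering by form degree gives a spectral sequence with $E_2=H^*(I\mathfrak X;\mathcal L_\alpha)$. On the untwisted sector $d_3(1)=[\kappa]$, which is nonzero because $\alpha$ has infinite order. So the limit has strictly smaller dimension than $E_2$. ∎
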